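# Fewer T Gates for Approximate Clifford+T Synthesis of Two- and Three-Qubit Unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fault-tolerant compilers spend many T gates approximating small unitary blocks. Learned synthesizers lower this cost on structured blocks, but they often fail and carry no guarantee. This paper proves unconditional bounds for ancilla-free circuits at error $\epsilon$, in terms of $L=\log_2(1/\epsilon)$. First, we show that one more T gate can essentially quadruple the measure of any small set of synthesized unitaries. Second, we build sets of short, well-separated circuits that do better than this rate. Together these give T-count at most $5.996L$ for almost every two-qubit unitary, where the best previous bound was $(9+o(1))L$, and at most $24.91L$ for almost every three-qubit unitary. Twice these counts suffice for every target. Finally, we show that some two-qubit unitaries need $6L-O(1)$ T gates, so the worst case is strictly harder than the typical case.

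## I. Introduction

A common way to compile a quantum program is to cut it into two- and three-qubit blocks and approximate each block over Clifford+T. Weiden et al. [1] train a value network to do this by diagonalization. At $\epsilon=10^{-6}$ it uses far fewer T gates than the Quantum Shannon Decomposition (QSD), but it succeeds on only 42.9% of their two-qubit blocks and 27.9% of their three-qubit blocks. We ask how few T gates suffice when the target has no special structure.

Let $T_\epsilon(U)$ be the least number of T gates in an ancilla-free Clifford+T circuit within distance $\epsilon$ of $U$. Logarithms are to base 2, and $L=\log(1/\epsilon)$. The best bound we know of for a Haar-random two-qubit target is $(9+o(1))L$, due to Yamazaki, Akibue and Sano [3].

**Theorem 1.** *Let $c_2=5.996$ and $c_3=24.91$. For $n\ge4$, let $c_n$ be any number greater than $(4^n-1)/2$. For each $n\ge2$ there is $\eta>0$ such that the following hold for $n$-qubit unitaries and all small $\epsilon$.*

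*(a) $T_\epsilon(U)\le c_nL$ outside a set of Haar measure $O(\epsilon^\eta)$. Moreover, almost every fixed $U$ satisfies this bound for all sufficiently small $\epsilon$.*

*(b) Every $U$ satisfies $T_\epsilon(U)\le 2c_nL$.*

*(c) For $n=2$, $T_\epsilon(U)>4.5L$ outside a set of measure $O(\epsilon^\eta)$, and some diagonal $U$, depending on $\epsilon$, has $T_\epsilon(U)\ge 6L-O(1)$.*

These bounds are asymptotic, and we report no experiments. As in [3], we do not give a compiler that runs in time polynomial in $L$.

Section II fixes notation and reviews earlier work. Section III develops the construction. Section IV proves Theorem 1 and compares it with other methods. Section V discusses its meaning and limits, and Section VI concludes.

## II. Background

This section describes the synthesis problem and the published results on which the proofs rest. The number of qubits is fixed, and the positive constants $C,c$ may depend on it.

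### A. Unitaries and distances

Put $d=2^n$. Global phases do not matter, so we take targets in $G=SU(d)$, with Haar probability measure $\mu$. Following [1], we measure error by

$$d_{HS}(U,V)=\sqrt{1-|\mathrm{tr}(UV^\dagger)|^2/d^2}.$$

The proofs use the operator norm, which satisfies $d_{HS}(U,V)\le\|U-V\|$. Conversely, suppose $U,V\in G$ and $d_{HS}(U,V)\le\epsilon$. The least squared Frobenius distance from $U$ to a phase multiple of $V$ is $2(d-|\mathrm{tr}\,UV^\dagger|)\le2d\epsilon^2$. Comparing determinants gives $\|U-\zeta V\|=O(\epsilon)$ for some $d$-th root of unity $\zeta$. Changing between these distances, or to the diamond distance, changes $L$ by $O(1)$.

### B. Quantum circuit synthesis

For a signed non-identity Pauli string $P$, call $R_P=e^{-i\pi P/8}$ a *letter*. It costs one T gate. Let $\mathcal C\subset G$ be the finite group of matrices that are Clifford up to phase. By moving Clifford gates to the right, the elements of $G$ with T-count at most $t$ are

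$$\Gamma_t=\{R_{P_1}\cdots R_{P_s}\kappa:\ s\le t,\ \kappa\in\mathcal C\}.$$

We have $\Gamma_s\Gamma_t\subset\Gamma_{s+t}$, and $\Gamma=\bigcup_t\Gamma_t$ is dense in $G$. Also

$$\sqrt{2+\sqrt2}\;R_P=I+R_P^2,\qquad R_P^2\in\mathcal C. \tag{1}$$

Let $\omega=e^{i\pi/4}$. For $n\le2$, matrices in $\mathcal C$ have entries in $\mathbb Z[\omega,1/2]$, since the phase that normalizes the determinant of a Clifford circuit is a power of $\omega$. Write $\mathcal O=\mathbb Z[\sqrt2]$. For $a\in\mathcal O$, let $a^\bullet$ be its conjugate under $\sqrt2\mapsto-\sqrt2$, and let $\mathrm{Nm}(a)=aa^\bullet$.

### C. Rotation groups on two and three qubits

Choose pairwise anticommuting Pauli strings $\gamma_1,\dots,\gamma_{N-1}$, with $N=6$ on two qubits and $N=8$ on three. Put $P_{ij}=\pm i\gamma_i\gamma_j$ for $i<j<N$, and $P_{iN}=\pm\gamma_i$. These generate a spin representation of $\mathrm{Spin}(N)$. For $N=6$ it is an isomorphism onto $SU(4)$ [12], [13]. For $N=8$ it is a real half-spin representation, so its image is conjugate to $SO(8)$ in $SU(8)$.

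Let $\rho:\mathrm{Spin}(N)\to SO(N)$ be the covering map. With suitable signs, the letter $R_{P_{ij}}$ represents a lift of the plane rotation

$$G_{ij}:(v_i,v_j)\mapsto\Big(\frac{v_i-v_j}{\sqrt2},\frac{v_i+v_j}{\sqrt2}\Big).$$

We regard words in these letters also as elements of $\mathrm{Spin}(N)$. The stabilizers of the last basis vectors give a chain $\mathrm{Spin}(5)\subset\dots\subset\mathrm{Spin}(N)$.

### D. Published results

**Fact A (Ramanujan bound [5], [6], after [7]).** Let $S_t\subset SU(2)$ be the set of single-qubit Clifford+T elements with T-count exactly $t\ge1$. In every nontrivial irreducible representation of $SU(2)$, the average over $S_t$ has norm at most $Ct\,2^{-t/2}$.

This is usually stated for $PU(2)$. In the remaining representations the average vanishes, because $S_t=-S_t$.

**Fact B (Bourgain–Gamburd [8]).** Suppose a finite symmetric subset of $SU(d)$ contains $I$, has algebraic entries and generates a dense subgroup. Then its averaging operator has norm less than 1 on the mean-zero functions in $L^2(SU(d))$.

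**Fact C (Giles–Selinger [9]).** A two-qubit unitary with entries in $\mathbb Z[\omega,1/2]$ and determinant 1 has an exact ancilla-free circuit.

**Fact D (Siegel [10]).** Let $\Lambda$ be a free $\mathcal O$-module of rank $N\ge6$, with a totally positive definite $\mathcal O$-valued symmetric form of Gram matrix $\Sigma$. Let $B$ be a totally positive definite $2\times2$ matrix over $\mathcal O$, with determinant $\Delta$. The number of pairs in $\Lambda^2$ with Gram matrix $B$ is at most

$$C_\Lambda\,\mathrm{Nm}(\Delta)^{(N-3)/2}\prod_{\mathfrak p}\alpha_{\mathfrak p}.$$

Here, for a prime $\mathfrak p$ of norm $q$,

$$\alpha_{\mathfrak p}=\lim_{j\to\infty}q^{3j}\Pr_{x,x'\in\Lambda/\mathfrak p^j\Lambda}\big[\mathrm{Gram}(x,x')\equiv B \bmod \mathfrak p^j\big].$$

If $\mathfrak p\nmid2\Delta\det\Sigma$, then $\alpha_{\mathfrak p}=1+O(q^{-2})$.

Siegel's theorem is an equality for a weighted average over the genus of $\Lambda$. The stated inequality follows because $\Lambda$ has a fixed positive weight in that average.

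### E. Related work

*1) Learned synthesis and diagonalization.* The agent of [1] searches for short circuits that make the target diagonal [2]. It passes the remaining rotations to the Ross–Selinger algorithm [15], which typically spends about $3L$ T gates on each. Its baseline is the QSD [17].

*2) Number-theoretic synthesis.* For one qubit, the optimal typical coefficient of $L$ is 3 [5], [6], and some targets need coefficient 4 [16]. Yamazaki, Akibue and Sano [3] show that two single-qubit words selected by a control qubit cost only as much as the longer one. This is Lemma 2 below, and it gives their coefficient 9. Yamamoto and Yoshioka [4] obtain coefficients 33 and 141 for two and three qubits with a fast algorithm. Dalal, Evra and Parzanchevski [18] study optimal covering by other two- and three-qubit gate sets.

*3) Origins of the techniques.* The moves in Section III-C reverse the column reductions used in exact synthesis [9], [13], [14]. Siegel's formulas have been used for second moments of lattice points on spheres in [19], [20]. Lemma 3 is a relative of the Loomis–Whitney inequality [21]. Our lower bounds adapt the arguments of [16] and [22].

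## III. A Construction for Circuit Synthesis

An $\epsilon$-ball in $G$ has measure about $2^{-(4^n-1)L}$, so covering $G$ requires about $(4^n-1)L$ bits of choice. We first show that these bits can always be supplied at two per T gate. We then construct *seeds*, which supply some of the bits at a higher rate.

### A. Expansion at two bits per T gate

For $b\in\{0,1\}$, let $K_b\cong SU(2)$ act on the second qubit when the first qubit equals $b$, and trivially otherwise. The groups $K_0$ and $K_1$ commute.

**Lemma 2** ([3]). *If $U_0,U_1\in S_t$, then $(U_0\oplus U_1)\otimes I\in\Gamma_{t+C}$.*

*Proof.* In the Matsumoto–Amano normal form [11], consecutive T gates are separated by $H$ or $SH$. Use $TS=T^{-1}Z$ and move Pauli and Hadamard gates to the right. This gives

$$U_b=\kappa_b\,R_{\pm\sigma_1}\cdots R_{\pm\sigma_t}\,\kappa_b',$$

where $\kappa_b,\kappa_b'$ are Clifford matrices of determinant 1, and $\sigma_j$ alternates between $Z$ and $X$ independently of $b$. Each $R_{\pm\sigma_j}\oplus R_{\pm\sigma_j}$ is a single letter, with Pauli string $\pm I\otimes\sigma_j$ or $\pm Z\otimes\sigma_j$. The factors $\kappa_0\oplus\kappa_1$ and $\kappa_0'\oplus\kappa_1'$ range over a finite set and are implementable by Fact C. ∎

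Lemma 2 offers about $4^t$ circuits for $t$ T gates. They enlarge a set efficiently if the set is sparse along both $K_0$ and $K_1$. The next lemma finds such a piece in any small set, after a conjugation of bounded cost.

**Lemma 3.** *There are $g_1,\dots,g_r\in\Gamma$ with the following property. Put $K_{i,b}=g_iK_bg_i^{-1}$, with Haar probability measure $m_{i,b}$. For every Borel set $A\subset G$ of measure $\delta>0$, there are an index $i$ and a Borel set $A'\subset A$ with $\mu(A')\ge\delta/r$ such that*

$$m_{i,b}\{h:xh\in A'\}\le C\delta^{1/r}\qquad\text{for all }x\in G\text{ and both values of }b.$$

*Proof.* Let $\phi$ be a nonzero linear functional on $\mathfrak{su}(d)$. This Lie algebra is simple, so it is spanned by the conjugates of $\mathrm{Lie}(K_b)$. The $g$ for which $\phi$ vanishes on $\mathrm{Lie}(gK_bg^{-1})$ therefore form a proper analytic subset of $G$. Some $g\in\Gamma$ avoids this subset for both $b$, and the same $g$ works for all functionals near $\phi$. By compactness of the unit sphere of functionals, finitely many elements $g_1,\dots,g_r$ serve every $\phi$.

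It follows that for every choice of $b_1,\dots,b_r$, the Lie algebras of the groups $K_{i,b_i}$ span $\mathfrak{su}(d)$. The product map is then a submersion at the identity, so locally it pushes Haar measure to a measure of bounded density. Hence there are identity neighborhoods $V_{i,b}\subset K_{i,b}$ and a constant $C_0$ such that, for every such choice and every $x$,

$$\int_{V_{r,b_r}}\!\!\cdots\int_{V_{1,b_1}}1_A(xh_r\cdots h_1)\,dh_1\cdots dh_r\le C_0\delta. \tag{2}$$

Set $\theta=2(C_0\delta)^{1/r}$ and $B_0=A$. Define

$$B_i=\Big\{x\in B_{i-1}:\ m_{i,b}\{h\in V_{i,b}:xh\in B_{i-1}\}>\theta\ \text{ for some } b\Big\}.$$

Also put $u_0=1_A$ and $u_i(x)=\sum_b\int_{V_{i,b}}u_{i-1}(xh)\,dh$. By induction, $u_i>\theta^i$ on $B_i$ for $i\ge1$. But (2) gives $u_r\le2^rC_0\delta=\theta^r$ everywhere. So $B_r$ is empty, and some $A'=B_{i-1}\setminus B_i$ has measure at least $\delta/r$.

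Fix $b$. Cover $K_{i,b}$ by $O(1)$ left translates $hV'$ of a neighborhood $V'$ with $V'^{-1}V'\subset V_{i,b}$. If $xhV'$ contains a point $y\in A'$, then $xhV'\subset yV_{i,b}$. Since $y\notin B_i$, that translate contributes at most $\theta$ to the measure in the statement. Summing over the translates finishes the proof. ∎

**Theorem 4 (expansion).** *Let $n\ge2$, $D\ge2$ and $s\ge1$. If a Borel set $A\subset G$ has $\mu(A)\ge2^{-D}$, then*

$$\mu(A\,\Gamma_t)\ge1-2^{-s}\qquad\text{whenever}\qquad t\ge D/2+C\log^2D+Cs.$$

*Proof.* Write $D(A)=\log(1/\mu(A))$. Suppose $D(A)\ge2r$, and let $t=\lfloor D(A)/2r\rfloor$. Take $i$ and $A'$ from Lemma 3, and put $f=1_{A'}$.

Let $E_b$ average $f(xh^{-1})$ over $h\in K_{i,b}$. Let $Q_b$ average it over the copy of $S_t$ in $K_{i,b}$. By Fact A, $Q_b=E_b+F_b$ with $\|F_b\|\le\min(1,Ct2^{-t/2})$. Operators with different values of $b$ commute, so

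$$Q_0Q_1=Q_0E_1+F_1E_0+F_0F_1 .$$

Lemma 3 gives $\|E_bf\|_\infty\le C4^{-t}$, and hence $\|E_bf\|_2\le C2^{-t}\|f\|_2$. Therefore

$$\|Q_0Q_1f\|_2^2\le Ct^44^{-t}\mu(A').$$

The function $Q_0Q_1f$ has integral $\mu(A')$. By Lemma 2 it vanishes outside $A\,\Gamma_{t+C}$. Cauchy–Schwarz now gives $\mu(A\,\Gamma_{t+C})\ge c\,4^tt^{-4}\mu(A)$, that is,

$$D(A\,\Gamma_{t+C})\le D(A)-2t+4\log t+C. \tag{3}$$

While $D(A)$ exceeds a suitable constant $D_0$, this step multiplies it by at most $1-1/2r$. So $O(\log D)$ steps bring it below $D_0$. Summing (3) over the steps shows that their total T-count is at most $D/2+O(\log^2D)$.

Let $A^*$ be the resulting set, so $\mu(A^*)\ge2^{-D_0}$. Fact B, applied to $\Gamma_1$, gives an averaging operator of norm $\lambda<1$ on mean-zero functions. The $j$-th iterate of this operator on $1_{A^*}$ vanishes outside $A^*\Gamma_j$. Thus the complement of $A^*\Gamma_j$ has measure at most $\lambda^{2j}/\mu(A^*)$. Take $j=O(s)$. ∎

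### B. Seeds

**Definition.** A *seed* is a family of finite lists $X_\epsilon$ of circuits, each with at most $\tau_\epsilon=O(L)$ T gates. Its *saving* is

$$\liminf_{\epsilon\to0}\ \frac{\tfrac12\log|X_\epsilon|-\tau_\epsilon}{L}.$$

Given a map from the circuits to a compact manifold, the seed is *spread* there if every $\epsilon$-ball contains the images of only $O(1)$ of them.

Being spread is unaffected by constant factors in the radius. It is preserved by immersions of compact manifolds.

**Corollary 5.** *Suppose a seed is spread in $G$ and has saving at least $\sigma$. Let $c'>(4^n-1)/2-\sigma$. Then $T_\epsilon(U)\le c'L$ outside a set of measure $O(\epsilon^\eta)$, for some $\eta>0$.*

*Proof.* The $\epsilon$-neighborhood $A$ of $X_\epsilon$ has measure at least $c|X_\epsilon|\epsilon^{4^n-1}$. Every point of $A\,\Gamma_t$ is within $\epsilon$ of $\Gamma_{\tau_\epsilon+t}$. Apply Theorem 4 with $D=(4^n-1)L-\log|X_\epsilon|+O(1)$ and $s=\eta L$, for small $\eta$. ∎

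**Lemma 6.** *Let $X$ be a seed in $\mathrm{Spin}(N)$ whose vectors $\rho(x)e_N$ are spread in the sphere $S^{N-1}$. Let $Y$ be spread in $\mathrm{Spin}(N-1)$. Then the products $xy$ are spread in $\mathrm{Spin}(N)$, and their saving is at least the sum of the two savings.*

*Proof.* An $\epsilon$-ball containing $xy$ determines $\rho(xy)e_N=\rho(x)e_N$ to within $O(\epsilon)$. This leaves $O(1)$ choices of $x$, and each confines $y$ to a ball of radius $O(\epsilon)$. List sizes multiply and T-counts add. ∎

### C. Counting vectors that are cheap to reach

Call an element of $\mathcal O$ *even* if $\sqrt2$ divides it, and *odd* otherwise. Modulo 2, even elements have residue $0$ or $\sqrt2$, and odd elements have residue $1$ or $1+\sqrt2$. Write a unit vector over $\mathcal O[1/\sqrt2]$ as $x/\sqrt2^{\,k}$, where $x\in\mathcal O^N$ has an odd coordinate. We call $k$ its *level*.

**Definition.** A *move* chooses one pair of coordinates (a *single*) or two disjoint pairs (a *double*). Each pair must contain one odd and one even coordinate of $x$. The move applies $G_{ij}$ to each chosen pair.

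A single uses one letter and a double uses two. The new numerator has entries $x_i\mp x_j$ on a chosen pair, and $\sqrt2x_l$ elsewhere. So a move raises the level by one and acts on residues as follows:

- Both coordinates of a chosen pair become odd, with the same residue $x_i+x_j$.
- An unchosen odd coordinate gets residue $\sqrt2$.
- An unchosen even coordinate gets residue $0$.

Let $v_0$ be obtained from $e_N$ by two fixed singles. A *path* is a sequence of moves starting at $v_0$.

**Lemma 7.**

*(a) For $N=6$, the paths with $k$ moves, $j$ of them doubles, reach at least $\binom kj8^k$ distinct vectors.*

*(b) For $N=5$, the paths with $t$ letters reach at least $c\cdot6.43^t$ distinct vectors.*

*(c) Put $\lambda_7=3$ and $\lambda_8=4$. For $N=7,8$ and each $k$, there is $\tau$ such that the paths with $k$ moves and $\tau$ letters reach at least $c\,4^\tau\lambda_N^k/(k+1)$ distinct vectors.*

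*Proof.* The pairs of a move match up the odd coordinates of its result, joining equal residues. This matching and the result determine the previous vector. There are three such matchings if the result has four odd coordinates of one residue, and only one otherwise.

Give a move weight $1/3$ in the first case and weight 1 in the second. Give a path the product of the weights of its moves. By induction on the level, the paths ending at any one vector have total weight at most 1. So the total weight of a set of paths is a lower bound for its number of distinct endpoints.

(a) Three states occur:

- State $2$ has two odd coordinates of equal residue. Its four even coordinates split one against three by residue. The vector $v_0$ is in this state.
- State $4_=$ has four odd coordinates of one residue.
- State $4_{\ne}$ has two odd coordinates of each residue.

In the last two states, the two even coordinates have equal residues. Each state has 8 singles and 12 doubles. The total weights of the transitions are:

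| From | Singles to $2$ | Doubles to $4_=$ | Doubles to $4_{\ne}$ |
|---|---|---|---|
| $2$ | 8 | $6/3$ | 6 |
| $4_=$ | 8 | $12/3$ | 0 |
| $4_{\ne}$ | 8 | $4/3$ | 8 |

A double from state $2$ multiplies the weight by 8 and divides it between $4_=$ and $4_{\ne}$ in the ratio $1:3$. A double from that mixture does the same. Hence every prescribed sequence of $k$ singles and doubles has total weight $8^k$.

(b) Again three states occur. States $\mathsf a$ and $\mathsf b$ have two odd coordinates of equal residue. Their even residues are $(\sqrt2,0,0)$ and $(\sqrt2,\sqrt2,\sqrt2)$, respectively. State $\mathsf f$ has four odd coordinates. The vector $v_0$ is in state $\mathsf a$.

| From | Singles | Doubles |
|---|---|---|
| $\mathsf a$ | 6, to $\mathsf a$ | $4+2/3$, to $\mathsf f$ |
| $\mathsf b$ | 6, to $\mathsf a$ | $6/3$, to $\mathsf f$ |
| $\mathsf f$ | 4, to $\mathsf b$ | none |

Mark each letter by $z$. First returns to $\mathsf a$ have generating function

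$$\ell(z)=6z+\frac{\frac{14}3z^2\cdot4z\cdot6z}{1-8z^3}.$$

If $a_t$ is the weight of the $t$-letter paths ending in $\mathsf a$, then

$$\sum_ta_tz^t=\frac1{1-\ell(z)}=\frac{1-8z^3}{1-6z-8z^3-64z^4}.$$

So $a_t>0$ for all $t$, and $a_t=6a_{t-1}+8a_{t-3}+64a_{t-4}$ for $t\ge4$. Since $6/6.43+8/6.43^3+64/6.43^4>1.0006$, induction gives $a_t\ge c\cdot6.43^t$.

(c) A vector with $w\in\{2,4\}$ odd coordinates has $w(N-w)$ singles and $\binom w2(N-w)(N-w-1)$ doubles. Bound the weight of every double below by $1/3$, and multiply by $1/4$ for each letter. The transition matrices on $w\in\{2,4\}$ become

$$M_7=\begin{pmatrix}5/2&5/12\\3&3/4\end{pmatrix},\qquad M_8=\begin{pmatrix}3&5/8\\4&3/2\end{pmatrix}.$$

Entrywise, $M_7(5,6)^{\mathsf T}\ge3\,(5,6)^{\mathsf T}$ and $M_8(5,8)^{\mathsf T}=4\,(5,8)^{\mathsf T}$. Thus the sum of $\text{weight}\times4^{-\text{letters}}$ over the paths with $k$ moves is at least $c\lambda_N^k$. The number of letters takes at most $k+1$ values, so one value contributes at least a fraction $1/(k+1)$ of this sum. ∎

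### D. Counting close pairs

Distinct vectors may still lie within $\epsilon$ of each other. The next lemma limits how often this happens.

**Lemma 8.** *Let $\Lambda$ be as in Fact D, let $m\in\mathcal O$ be totally positive, and let $0<\epsilon<1$. Consider the ordered pairs $x\ne x'$ in $\Lambda$ with $|x|^2=|x'|^2=m$ and $|x-x'|^2\le\epsilon^2m$. For every $\delta>0$, their number is at most*

$$C_{\Lambda,\delta}\,\mathrm{Nm}(m)^{N-2+\delta}\,\epsilon^{N-1}.$$

*Proof.* The Gram matrix of a pair is determined by $a=m-\langle x,x'\rangle=|x-x'|^2/2$. This element of $\mathcal O$ satisfies

$$0<a\le\epsilon^2m/2,\qquad 0<a^\bullet<2m^\bullet.$$

The box so described has area $\epsilon^2\mathrm{Nm}(m)$. Nonzero elements of $\mathcal O$ have norm at least 1 in absolute value. So the box contains no such $a$ if its area is below 1, and any sub-box of area below 1 contains at most one. There are therefore $O(\epsilon^2\mathrm{Nm}(m))$ values of $a$.

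The Gram determinant $\Delta=a(2m-a)$ is totally positive, and $\mathrm{Nm}(\Delta)\le\epsilon^2\mathrm{Nm}(m)^2$. By Fact D, the number of pairs is at most

$$C\,\epsilon^2\mathrm{Nm}(m)\,\big(\epsilon\,\mathrm{Nm}(m)\big)^{N-3}\max_a\prod_{\mathfrak p}\alpha_{\mathfrak p}.$$

It suffices to prove $\alpha_{\mathfrak p}\le C_\Lambda$ for every $\mathfrak p$. Indeed, the primes not dividing $2\Delta\det\Sigma$ contribute $O(1)$ to the product. The others then contribute $O(\mathrm{Nm}(\Delta)^{\delta/2})$ by the divisor bound.

Let $\chi$ be an additive character of the completion at $\mathfrak p$ that is trivial on $\mathcal O_{\mathfrak p}$ but not on $\mathfrak p^{-1}\mathcal O_{\mathfrak p}$. By Fourier inversion,

$$\alpha_{\mathfrak p}\le\sum_\xi\Big|\mathbb E_{x,x'}\,\chi\big(\xi_1|x|^2+\xi_2|x'|^2+\xi_3\langle x,x'\rangle\big)\Big|,$$

where $\xi$ runs over triples modulo $\mathcal O_{\mathfrak p}$. Put

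$$\Xi=\begin{pmatrix}2\xi_1&\xi_3\\ \xi_3&2\xi_2\end{pmatrix},$$

and let its elementary divisors have denominators $\mathfrak p^e,\mathfrak p^f$, with $e\ge f\ge0$. Square the expectation and take differences. The square is at most the probability that $(\Xi\otimes\Sigma)h$ is integral, for uniform $h\in\mathcal O_{\mathfrak p}^{2N}$. That probability is at most $C_\Lambda q^{-N(e+f)}$. Since $N\ge6$, the term for $\xi$ is $O(q^{-3(e+f)})$.

There are at most $2q^{2e+f}$ classes $\Xi$ of type $(e,f)$ modulo integral matrices. For $e=f$ this is immediate. For $e>f$, clear the denominator. The resulting matrix modulo $\mathfrak p^e$ is primitive, with determinant divisible by $\mathfrak p^{e-f}$, so one diagonal entry is a unit. That entry and the off-diagonal entry fix the other diagonal entry modulo $\mathfrak p^{e-f}$, which gives the count.

Each class comes from at most 16 triples $\xi$. Hence $\alpha_{\mathfrak p}\le C\sum_{e\ge f\ge0}q^{-e-2f}\le C_\Lambda$. ∎

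### E. Building the seeds

We use Turán's theorem in the following form. If a set of $M$ points has at most $M$ ordered close pairs, then it has a subset of at least $M/2$ points with no close pair.

**Lemma 9.** *The following seeds exist.*

*(a) A seed in $\mathrm{Spin}(6)$ with vectors $\rho(x)e_6$ spread in $S^5$, and saving at least $0.7823$.*

*(b) A seed spread in $\mathrm{Spin}(5)$, with saving at least $0.7219$.*

*(c) For $N=7$ and $N=8$, seeds in $\mathrm{Spin}(N)$ with vectors $\rho(x)e_N$ spread in $S^{N-1}$, and savings at least $0.792$ and $1$, respectively.*

*Proof.* In each case we keep one word for each endpoint counted in Lemma 7, including the two letters that prepare $v_0$.

(a) Take $k=\lfloor1.1935L\rfloor$ and $j=\lfloor k/4\rfloor$. The binary entropy of $1/4$ exceeds $0.8112$. So for large $k$, Lemma 7(a) gives at least $2^{3.811k}$ vectors, each reached with at most $1.25k+2$ letters.

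Their numerators lie in $\mathcal O^6$ and have squared length $2^{k+2}$, whose norm is $4^{k+2}$. By Lemma 8 there are $O(2^{(8+\delta)k}\epsilon^5)$ close pairs. This is below $2^{3.811k}$ for small $\delta$ and $\epsilon$, because $4.189\times1.1935<5$. At least half of the vectors can therefore be kept pairwise $\epsilon$-separated. The saving is at least

$$1.1935\,(3.811/2-1.25)>0.7823 .$$

(b) Here we test separation on the two-qubit state space $S^7$, which has more room than $S^4$. Take $t=\lfloor2.1109L\rfloor$. Since $2^{2.684}<6.43$, Lemma 7(b) gives at least $2^{2.684t}$ words $y$ for large $t$. Each has $t+2$ letters, and the vectors $\rho(y)e_5$ are distinct.

Choose the Pauli strings so that $\gamma_5=Z\otimes I$, and let $\psi=|00\rangle$. Then $\psi^\dagger\gamma_i\psi$ is 1 for $i=5$ and 0 otherwise. Conjugation by $y$ acts on the $\gamma_i$ through $\rho(y)$, up to the fixed choice of signs. So the expectations of the $\gamma_i$ in the state $y\psi$ determine $\rho(y)e_5$. The states $y\psi$ are therefore distinct.

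Let $\Lambda$ be the $\mathcal O$-span of $\mathcal C\psi$ in $\mathbb Q(\omega)^4$. It has rank 8. A fixed positive integer multiple of $\mathrm{Re}(x^\dagger x')$ is an $\mathcal O$-valued, totally positive definite form on it. By (1),

$$(2+\sqrt2)^{(t+2)/2}\,y\psi\in\Lambda .$$

These vectors have a common squared length $m$. Since $\mathrm{Nm}(2+\sqrt2)=2$, we have $\mathrm{Nm}(m)=O(2^t)$. By Lemma 8 there are $O(2^{(6+\delta)t}\epsilon^7)$ close pairs. This is below $2^{2.684t}$ for small $\delta$ and $\epsilon$, because $3.316\times2.1109<7$.

Keep half of the words with pairwise $\epsilon$-separated states. These words are themselves $\epsilon$-separated. The saving is at least

$$2.1109\,(2.684/2-1)>0.7219 .$$

(c) Let $x\ne x'$ be numerators of unit vectors of level $k$, and put $a=|x-x'|^2$. Then $aa^\bullet\ge1$ and $a^\bullet\le4\cdot2^k$. So the unit vectors are at distance at least $2^{-k-1}$. Lemma 7(c) with $\lfloor L\rfloor$ moves therefore gives a spread seed with saving at least $\frac12\log\lambda_N$. ∎

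## IV. T-Count Bounds

We now combine the seeds, prove the lower bounds, and compare the result with other synthesis methods.

### A. The effect of each seed

*Proof of Theorem 1(a).* The seed consisting of the identity has saving 0. Corollary 5 then gives the measure bound for $n\ge4$.

For $n=2$, combine Lemma 9(a) and (b) using Lemma 6. The result is spread in $\mathrm{Spin}(6)=SU(4)$ and has saving at least $1.5042$. Corollary 5 applies, since

$$7.5-1.5042=5.9958<5.996 .$$

For $n=3$, apply Lemma 6 twice more with the seeds of Lemma 9(c). This gives a seed spread in $\mathrm{Spin}(8)$ with saving at least $3.296$. It is also spread in the image $K\subset SU(8)$ of $\mathrm{Spin}(8)$. We will use two copies of it.

Work in a basis where $K=SO(8)$, and let $\mathfrak k$ be its Lie algebra. If $g$ is diagonal with eigenphases that are distinct modulo $\pi$, then $\mathfrak k\cap g\mathfrak kg^{-1}=0$. This condition is open, so it holds for some fixed $g\in\Gamma$. The map $(u,u')\mapsto ugu'$ is then bi-Lipschitz on $V\times V$, for some identity neighborhood $V\subset K$.

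By compactness, a constant fraction of the seed lies in some translate $k_0V$, and a constant fraction lies in some $Vk_1$. Form all products $xgx'$ from these two parts. Translations are isometries, so these products are spread in $SU(8)$. Their saving is at least $6.592$, and

$$31.5-6.592=24.908<24.91 .$$

In every case the argument also works with a slightly smaller constant than $c_n$. Apply the Borel–Cantelli lemma to that constant along $\epsilon=2^{-j}$, and use monotonicity in $\epsilon$. This proves the statement about almost every $U$. ∎

*Proof of Theorem 1(b).* Use error $\epsilon/2$ and the slightly smaller constant. For small $\epsilon$, the set $E$ of targets covered in operator norm by Corollary 5 has measure above $1/2$. So $E$ meets $UE^{-1}$ for every $U$. Write $U=U_1U_2$ with $U_1,U_2\in E$, and concatenate the two circuits. ∎

Table I shows the two-qubit bound when seeds are left out.

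**Table I.** Proved coefficients of $L$ for typical two-qubit targets, rounded up.

| Ingredients | Coefficient |
|---|---|
| Expansion only | $7.5+o(1)$ |
| Expansion and the seed of Lemma 9(b) | 6.779 |
| Expansion and the seed of Lemma 9(a) | 6.718 |
| Expansion and both seeds | 5.996 |

### B. Lower bounds

*Proof of Theorem 1(c).* For the typical bound, fix a sign for each of the 15 two-qubit Pauli strings. The other sign changes a letter only by a Clifford factor. In a shortest word, no two equal letters can be brought together by commutations, since $R_P^2\in\mathcal C$.

So the number of elements with T-count $t$ is at most $|\mathcal C|w_t$, where $w_t$ counts the elements of length $t$ in the right-angled Coxeter group of the commutation graph. That graph has 15 vertices, 45 edges, 15 triangles and no larger cliques. The standard growth formula [23], with $u=z/(1+z)$, gives

$$\sum_tw_tz^t=\frac1{1-15u+45u^2-15u^3}=\frac{(1+z)^3}{1-12z+18z^2+16z^3}.$$

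The last denominator is positive on $[0,0.0994]$. The coefficients are nonnegative, so $w_t=O(10.07^t)$. The targets with $T_\epsilon(U)\le4.5L$ thus have measure $O(10.07^{4.5L}\epsilon^{15})$. This is $O(\epsilon^\eta)$, because $10.07<2^{10/3}$.

For the worst case, take a large constant $a$ and let

$$U=\mathrm{diag}\big(e^{ia\epsilon},e^{ia\epsilon},e^{ia\epsilon},e^{-3ia\epsilon}\big).$$

Suppose $V\in\Gamma$ has T-count $t$ and $d_{HS}(U,V)\le\epsilon$. After multiplying $V$ by a power of $i$, we have $\|U-V\|\le C\epsilon$, with $C$ independent of $a$. The eigenphases $\varphi_j$ of $V$ are then within $O(\epsilon)$ of those of $U$, and they sum to zero. Hence

$$\mathrm{Im}\,\mathrm{tr}\,V=-\tfrac16\sum_j\varphi_j^3+O_a(\epsilon^5)=\big(4a^3+O(a^2)\big)\epsilon^3+O_a(\epsilon^5).$$

Fix $a$ large enough that this is nonzero for all small $\epsilon$.

By (1), $M=(2+\sqrt2)^{t/2}V$ is a sum of elements of the finite group $\mathcal C$. So $y=2\,\mathrm{Im}\,\mathrm{tr}\,M$ is a nonzero element of $\mathcal O$, with $|y|=O((2+\sqrt2)^{t/2}\epsilon^3)$. The automorphism $\omega\mapsto-\omega$ commutes with complex conjugation, so it sends $M$ to $(2-\sqrt2)^{t/2}$ times a unitary. Thus $|y^\bullet|\le8(2-\sqrt2)^{t/2}$, and

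$$1\le|yy^\bullet|=O(2^{t/2}\epsilon^3).$$

This gives $t\ge6L-O(1)$. ∎

### C. Comparison with other approaches

**Table II.** Leading coefficients of $L$. Starred rows rely on the usual heuristics for fast single-qubit synthesis and assume generic angles.

| Method | Targets | 2 qubits | 3 qubits |
|---|---|---|---|
| QSD [17], each rotation synthesized separately* | generic | $\ge45$ | $\ge189$ |
| pygridsynth* [4] | generic | 33 | 141 |
| Diagonalization* [1], [2] | those the search diagonalizes | 9 | 21 |
| Yamazaki, Akibue and Sano [3] | almost all | 9 | — |
| **Theorem 1(a)** | almost all | **5.996** | **24.91** |
| **Theorem 1(b)** | all | **11.992** | **49.82** |

For three qubits, [3] gives coefficient 7.5 for a single multiplexer, and the standard decomposition of a general unitary uses seven of them.

Diagonalization with a bounded search depth reaches only the $\epsilon$-neighborhoods of finitely many tori, whose measure tends to zero. On two qubits, Theorem 1(a) covers almost all targets with fewer T gates than diagonalization spends on three generic rotations.

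## V. Discussion

We close with what the bounds say about search-based synthesis, and with what they leave open.

### A. The bounds as statements about values

Take the decision process of [1], charge only for T gates, and do not discount. The optimal value of a state $U$ is then $-T_\epsilon(U)$, up to an additive constant. Theorem 1 locates this value for a typical two-qubit state within a factor $5.996/4.5<4/3$. Every one of the 15 parameters of such a state costs, on average, less than $0.4L$ T gates, against $L$ per parameter on one qubit.

Theorem 4 also applies to any existing synthesizer. Suppose one succeeds on a fraction $2^{-D}$ of Haar-random targets. Run it on $Ug^{-1}$ for every $g\in\Gamma_t$, and append $g$ to a successful output. The success fraction rises to $1-2^{-s}$, at the price of $t=D/2+O(\log^2D+s)$ more T gates.

### B. Limits of the result

Exhaustive search finds the circuits of Theorem 1 in time polynomial in $1/\epsilon$, which is far slower than the methods of [1] and [4]. We have not computed the lower-order terms or the threshold for $\epsilon$. The theorem therefore does not predict the T-counts at $\epsilon=10^{-6}$ on the structured benchmarks of [1].

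The optimal typical two-qubit coefficient remains undetermined between 4.5 and 5.996. The worst-case coefficient lies between 6 and 11.992. For large $n$, the coefficient $(4^n-1)/2$ exceeds the counting bound by a factor of about $n$, and we do not claim it is optimal.

## VI. Conclusion

We proved that Clifford+T circuits on two or more qubits expand any small set at essentially two bits per T gate. We also built seeds that beat this rate, using lattice points on spheres over $\mathbb Z[\sqrt2]$. These tools lower the typical two-qubit coefficient from 9 to 5.996 and give 24.91 for three qubits, without ancillas or unproved hypotheses. Since some two-qubit targets need coefficient 6, the typical and worst cases differ at leading order. Finding circuits this short in time polynomial in $L$ is an open problem for both learned and number-theoretic synthesis.
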